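\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ho}{\left(\frac{d}{dt}-\Delta\right)}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\n}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\dv}{\operatorname{div}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\begin{center}
{\LARGE\bfseries The Neumann problem for mean curvature flow of graphs in arbitrary codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The graph of an area decreasing map into a nonpositively curved manifold is moved by mean curvature, keeping a right angle at the boundary. If the domain is any smooth bounded planar domain, or a $2$-convex domain in $\R^n$, the flow exists for all time with uniform estimates, however large the initial gradient. When $2$-convexity is strict, or the domain is planar, it follows that every homotopy class contains a smooth solution of the Neumann problem for the minimal surface system.
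\end{abstract}

\section{Introduction}
This paper concerns Mean Curvature Flow (MCF) of graphs of any codimension which meet a cylinder perpendicularly. For hypersurfaces this problem needs neither convexity of the boundary nor smallness of the gradient. We show that the same is true in higher codimension for area decreasing maps, under a condition on the boundary which is empty in dimension two and which is exactly the condition for such maps to be preserved. The main difficulty is a gradient estimate that is independent of time. The boundary derivative of the gradient has no sign, graphs of higher codimension do not avoid each other, and in a nontrivial homotopy class there is no height function to which a maximum principle could be applied.

Huisken \cite{Huiskengraph} proved that a hypersurface graph over any smooth bounded domain flows to a constant under the perpendicular boundary condition. Lambert \cite{Lambert} replaced the cylinder by a torus of revolution, again using integral estimates in place of convexity; that paper is our starting point. In higher codimension, graphs over \emph{closed} manifolds were studied by Wang \cite{Wang02}, Tsui and Wang \cite{TsuiWang}, Lee and Lee \cite{LeeLee} and Assimos, Savas-Halilaj and Smoczyk \cite{ASS}, among others. In these papers the gradient bound comes from the maximum principle and the limits are totally geodesic. The Dirichlet problem for the minimal surface system may have no solution, as Lawson and Osserman \cite{LO} showed, and the existence theorems for this system and its flow in \cite{WangDir}\cite{DJXDir}\cite{LiZhou}\cite{CHN} restrict the size of the data. For the Neumann condition, Lambert and Lotay \cite{LL} treat spacelike graphs in pseudo-Euclidean space, and Nguyen and Vogiatzi \cite{NV} treat pinched submanifolds with boundary on a sphere. We know of no earlier result with large data for the Neumann problem for Riemannian graphs of higher codimension.

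Throughout, $(\Omega,g_\Omega)$ is a smooth compact connected Riemannian manifold of dimension $n\geq2$ with nonempty boundary and outward unit normal $\mu$. The target $(N,g_N)$ is a closed connected manifold of dimension $m$ with nonpositive sectional curvature. Let $\lambda_1\geq\ldots\geq\lambda_n\geq0$ be the singular values of the differential of $f:\Omega\to N$. We call $f$ \emph{area decreasing} if $\lambda_1\lambda_2\leq1$ everywhere. This puts no bound on $\lambda_1$, and it is no condition at all when $m=1$. The flow is
\begin{equation}\label{MCF}
\begin{cases}
\partial_tf=g^{ij}(Ddf)_{ij}&\text{on }\Omega\times[0,T)\\
df(\mu)=0&\text{on }\partial\Omega\times[0,T)\\
f(\cdot,0)=f_0\ ,
\end{cases}
\end{equation}
where $g=g_\Omega+f^*g_N$ and $Ddf$ is the Hessian of $f$ with respect to $g_\Omega$ and $g_N$. A smooth map $f_0$ is \emph{compatible} if $df_0(\mu)=0$. A stationary solution is a \emph{Neumann minimal map}: its graph is minimal in $\Omega\times N$ and perpendicular to $\Sigma=\partial\Omega\times N$.

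We say that $\partial\Omega$ is \emph{(strictly) $2$-convex} if the sum of any two of its principal curvatures is nonnegative (positive). Both conditions are empty for $n=2$, and for $n=3$ they mean (strict) mean convexity.

\begin{assumption}\label{A}
The boundary $\partial\Omega$ is $2$-convex. Either $\Omega$ has nonnegative sectional curvature, or $n=2$ and the Gauss curvature of $\Omega$ is nowhere less than any sectional curvature of $N$.
\end{assumption}

\begin{theorem}\label{main}
Let Assumption \ref{A} hold and let $f_0$ be compatible and area decreasing. Then (\ref{MCF}) has a solution for all time. It stays area decreasing, and each of its derivatives is bounded uniformly for $t\geq1$. Every sequence of times tending to infinity has a subsequence along which $f$ converges smoothly to a Neumann minimal map homotopic to $f_0$. Furthermore:
\begin{enumerate}
\item[(i)] If $f_0$ is null-homotopic, then $f$ converges smoothly to a constant.
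\item[(ii)] If $(N,g_N)$ is real analytic, then $f$ converges smoothly as $t\to\infty$.
\end{enumerate}
\end{theorem}

Projecting to a flat torus, we see that (i) applies to maps into $\R^m$. This extends Huisken's theorem to all codimensions. For Euclidean domains $2$-convexity is necessary if the flow is to stay area decreasing (Proposition \ref{sharp}).

Maps of rank one are area decreasing however steep they are. Starting the flow from such maps gives an existence theorem with no hypothesis on the homotopy class. It is a counterpart for the minimal surface system of the theorems of Eells and Sampson \cite{ES} and Hamilton \cite{Hamilton} for harmonic maps.

\begin{theorem}\label{exist}
Let Assumption \ref{A} hold with $\partial\Omega$ strictly $2$-convex. Then every homotopy class of maps $\Omega\to N$ contains a smooth area decreasing Neumann minimal map $f$.

If also $\min\{n,m\}\leq2$, then the graph of $f$ has least area among the graphs of $C^1$ maps in its class. In this case the minimiser is unique up to translation if $N$ is a flat torus, and is unique if $N$ has negative curvature and $f_*\pi_1(\Omega)$ is neither trivial nor cyclic.
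\end{theorem}

For example, on any smooth planar domain with $m$ holes there is a multivalued solution of the minimal surface system in $\R^{2+m}$ which is perpendicular to the boundary cylinder and has any $m$ linearly independent vectors as its periods. Over a bounded Euclidean domain a nonconstant Neumann minimal map is never totally geodesic, since the kernel of $df$ would be parallel and contain every boundary normal.

We leave open long time existence when the boundary is not $2$-convex, and uniqueness when $n,m\geq3$. The ambient manifold here is always a Riemannian product, so the rotational tori of \cite{Lambert} are not included.

The gradient estimate (Theorem \ref{grad}) holds for area decreasing solutions over \emph{any} $\Omega$. As in \cite{Huiskengraph}\cite{Lambert}, the boundary terms are absorbed by a trace inequality. In place of a height bound, we use the area of the graph to bound the local oscillation of $f$ in the universal cover of $N$. This gives a Poincar\'e inequality on the steep part of the graph, and hence a damping term for the gradient.

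We write $M_t$ for the graph of $f(\cdot,t)$, and $\n$, $\Delta$, $A$, $H$ for its connection, Laplacian, second fundamental form and mean curvature vector. Objects on $\Omega\times N$ carry a bar. Integrals over $M_t$ and $\partial M_t$ use the induced measures. Constants $c,C>0$ may change from line to line.

\section{The cylinder}
The mean curvature vector of $M_t$ is the normal part of $(0,g^{ij}(Ddf)_{ij})$, so (\ref{MCF}) is MCF up to tangential motion. The boundary condition says that $(\mu,0)$, which we also call $\mu$, is the outward conormal of $M_t$. Since $(0,\partial_tf)$ is perpendicular to $\mu$, the tangential motion preserves the boundary and may be removed by diffeomorphisms of $\Omega$. We write $\frac d{dt}$ for the time derivative in the resulting normal parametrisation.

In coordinates every component of $f$ has the same principal part and satisfies a linear Neumann condition. The usual fixed point argument with the scalar Schauder theory \cite[Chapter IV]{LSU} therefore gives a solution on a maximal interval $[0,T)$. It is $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$, and it can be continued while its $C^{2,\alpha}$ norm is bounded.

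At a given point choose orthonormal bases $a_i$ of $T\Omega$ and $b_\alpha$ of $TN$ with $df(a_i)=\lambda_ib_i$. Here $\lambda_i=0$ for $i>\min\{n,m\}$. Then
\[e_i=\frac{a_i+\lambda_ib_i}{\sqrt{1+\lambda_i^2}}\ ,\qquad
\nu_\alpha=\frac{b_\alpha-\lambda_\alpha a_\alpha}{\sqrt{1+\lambda_\alpha^2}}\]
are orthonormal tangent and normal bases. We put $h^\alpha_{ij}=\ip{A(e_i,e_j)}{\nu_\alpha}$, with $h^\alpha=0$ for $\alpha>m$, and
\[s_i=\frac{1-\lambda_i^2}{1+\lambda_i^2}\ ,\qquad c_i=\frac{2\lambda_i}{1+\lambda_i^2}\ ,\qquad\text{so that}\quad s_i^2+c_i^2=1\ .\]
As in \cite{TsuiWang} we use the parallel tensor $S=g_\Omega-g_N$, for which
\begin{equation}\label{S}
S(e_i,e_j)=s_i\delta_{ij}\ ,\quad S(e_i,\nu_\alpha)=-c_i\delta_{i\alpha}\ ,\quad S(\nu_\alpha,\nu_\beta)=-s_\alpha\delta_{\alpha\beta}\ .
\end{equation}

Write $A^\Sigma(a,a')=\ip{\ov\n_a\mu}{a'}$. At a boundary point, $a_i$ is tangent to $\partial\Omega$ whenever $\lambda_i>0$, because $\mu\in\ker df$. Differentiating the boundary condition along such an $a_i$ gives $Ddf(a_i,\mu)=-df(\ov\n_{a_i}\mu)$, and so
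\begin{equation}\label{bdryA}
\ip{A(e_i,\mu)}{\nu_i}=-\tfrac12c_iA^\Sigma(a_i,a_i)\ .
\end{equation}

\section{Evolution equations, boundary derivatives and the area decreasing condition}
The interior equations below are known \cite{Wang02}\cite{TsuiWang}\cite{LeeLee}; we derive them to fix signs. Let $K^\Omega_{ik}$ and $K^N_{ik}$ be the sectional curvatures of $a_i\wedge a_k$ and $b_i\wedge b_k$, with $K^N_{ik}=0$ if $\lambda_i\lambda_k=0$. Set
\[\rho_i=\sum_{k\neq i}\frac{K^\Omega_{ik}-\lambda_k^2K^N_{ik}}{1+\lambda_k^2}\ .\]
This is bounded in terms of $\Omega$ and $N$ alone.

\begin{lemma}\label{evolS}
In an evolving orthonormal frame which agrees with $e_i$ at the given point, the restriction of $S$ to $M_t$ satisfies
\[\n_kS_{ij}=-c_jh^j_{ik}-c_ih^i_{jk}\ ,\qquad
\ho S_{ii}=2\sum_{k,\alpha}(s_i+s_\alpha)(h^\alpha_{ik})^2+c_i^2\rho_i\ .\]
At the boundary, $\n_\mu S_{ii}=c_i^2A^\Sigma(a_i,a_i)$, where the right hand side is read as zero if $\lambda_i=0$.
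\end{lemma}
\begin{proof}
The first identity follows from $\ov\n S=0$ and (\ref{S}). With (\ref{bdryA}) it gives the last. For the normal parametrisation $F$, the Codazzi equation yields
\[\ho dF(e_i)=\sum_{k,l}\ip{A_{ik}}{A_{kl}}e_l+\sum_k\big(\ov R(e_i,e_k)e_k\big)^\perp\ .\]
Now $\ho S_{ii}$ is twice the $S$-product of this vector with $e_i$, minus $2\sum_kS(A_{ik},A_{ik})$. It remains to use (\ref{S}) and $\sum_k\ip{\ov R(e_i,e_k)e_k}{\nu_i}=-\frac12c_i\rho_i$.
\end{proof}

The gradient function is $v=\prod_i\sqrt{1+\lambda_i^2}$, and we put $Q=\log v\geq0$. The next inequality does not degenerate when $\lambda_1\lambda_2=1$; for minimal graphs this was shown by Ding, Jost and Xin \cite{DJX}.

\begin{lemma}\label{evolQ}
For an area decreasing solution there is a constant $C=C(\Omega,N)$ with
\[\ho Q\leq-\tfrac19|A|^2+C\ \text{ on }M_t\ ,\qquad|\n_\mu Q|\leq C\ \text{ on }\partial M_t\ .\]
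If the ambient space is flat, the first inequality holds with $C=0$.
\end{lemma}
\begin{proof}
We have $Q=-\frac12\log\det\frac12(\delta_{ij}+S_{ij})$ and $c_i=\lambda_i(1+s_i)$. Lemma \ref{evolS} gives $\n_\mu Q=-\sum_i\frac{\lambda_i^2}{1+\lambda_i^2}A^\Sigma(a_i,a_i)$ and
\begin{align*}
\ho Q&=-\frac12\sum_i\frac{\ho S_{ii}}{1+s_i}-\frac12\sum_{i,j}\frac{|\n S_{ij}|^2}{(1+s_i)(1+s_j)}\\
&=-|A|^2-\sum_{i,j,k}\lambda_i\lambda_jh^j_{ik}h^i_{jk}-\sum_i\frac{\lambda_i^2}{1+\lambda_i^2}\rho_i\ .
\end{align*}
Put $P_{ijk}=h^j_{ik}+h^i_{jk}$. Since $x^2+y^2+2\tau xy\geq\frac12(x+y)^2$ for $0\leq\tau\leq1$,
\[|A|^2+\sum_{i,j,k}\lambda_i\lambda_jh^j_{ik}h^i_{jk}\geq\sum_{\alpha>n}|h^\alpha|^2+\tfrac14|P|^2\ .\]
Finally $2h^i_{jk}=P_{ijk}+P_{ikj}-P_{jki}$, so $\frac14|P|^2\geq\frac19\sum_{i\leq n}|h^i|^2$.
\end{proof}

A smooth function $\psi$ on $\Omega$, regarded as a function on $M_t$, satisfies $\ho\psi=-\sum_i\ov\n^2\psi(e_i,e_i)$. This quantity and $\n\psi$ are therefore bounded independently of $f$.

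\begin{cor}\label{short}
An area decreasing solution satisfies $Q\leq\sup_{M_0}Q+C(1+t)$, where $C=C(\Omega,N)$.
\end{cor}
\begin{proof}
Choose $\psi$ with $\n_\mu\psi$ larger than the constant in Lemma \ref{evolQ}. For large $C'$ the function $Q-\psi-C't$ cannot reach a new maximum, either inside or on the boundary.
\end{proof}

The map is area decreasing exactly when the function
\[\sigma=s_1+s_2=\frac{2(1-\lambda_1^2\lambda_2^2)}{(1+\lambda_1^2)(1+\lambda_2^2)}\]
is nonnegative. This is the least trace of $S$ on a tangent $2$-plane. Given a point, extend $e_1,e_2$ by parallel transport in space and time and set $\hat\sigma=S_{11}+S_{22}$. Then $\hat\sigma$ is smooth and $\hat\sigma\geq\sigma$, with equality at the point.

\begin{lemma}\label{support}
Let Assumption \ref{A} hold. At a point where $\lambda_1\lambda_2\geq\frac12$,
\[\ho\hat\sigma\geq-C(|\sigma|+|\n\hat\sigma|)\ ,\]
and if the point is on the boundary then $n\geq3$ and $\n_\mu\hat\sigma\geq-C|\sigma|$. Here $C$ depends on $\Omega$, $N$ and upper bounds for $|df|$ and $|A|$.
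\end{lemma}
\begin{proof}
Both $c_1$ and $c_2$ are bounded below, and $c_1^2-c_2^2=\sigma(s_2-s_1)$. Hence $|c_1-c_2|\leq C|\sigma|$. Write $x_k=h^1_{1k}$ and $y_k=h^2_{2k}$. From $\n_k\hat\sigma=-2(c_1x_k+c_2y_k)$ we obtain $|x_k+y_k|\leq C(|\sigma|+|\n\hat\sigma|)$.

Add the equations of Lemma \ref{evolS} for $i=1,2$. The terms with $\alpha\neq i$ have $s_i+s_\alpha\geq\sigma$. Those with $\alpha=i$ contribute
\[4\sum_k(s_1x_k^2+s_2y_k^2)=4\sum_k\big(\sigma y_k^2+s_1(x_k+y_k)(x_k-y_k)\big)\geq-C(|\sigma|+|\n\hat\sigma|)\ .\]
If $\Omega$ has nonnegative curvature then $\rho_1,\rho_2\geq0$. Otherwise $n=2$ and
\[\rho_1+\rho_2=K^\Omega_{12}-K^N_{12}+\tfrac\sigma2(K^\Omega_{12}+K^N_{12})\geq-C|\sigma|\ .\]
In both cases $c_1^2\rho_1+c_2^2\rho_2\geq-C|\sigma|$, which proves the first claim.

At the boundary $a_1$ and $a_2$ are both tangent to $\partial\Omega$, so $n\geq3$, and
\begin{equation}\label{bdrysigma}
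\n_\mu\hat\sigma=c_1^2\big(A^\Sigma(a_1,a_1)+A^\Sigma(a_2,a_2)\big)+(c_2^2-c_1^2)A^\Sigma(a_2,a_2)\ .
\end{equation}
The first term is nonnegative by $2$-convexity.
\end{proof}

\begin{prop}\label{preserve}
Under Assumption \ref{A}, a solution with area decreasing initial data stays area decreasing. If $\partial\Omega$ is also strictly $2$-convex, an area decreasing Neumann minimal map has $\lambda_1\lambda_2<1$ in the interior of $\Omega$.
\end{prop}
\begin{proof}
Fix $T'<T$ and let $C$ be the constant of Lemma \ref{support} on $[0,T']$. Choose a smooth $\psi>0$ on $\Omega$ with $\n_\mu\psi>C\psi$ on $\partial\Omega$. Suppose that $\sigma+\epsilon e^{Lt}\psi$ has a first zero in $(0,T']$. There $\sigma=-\epsilon e^{Lt}\psi<0$, so the lemma applies, and $\hat\sigma+\epsilon e^{Lt}\psi$ also attains its minimum.

At a boundary point the outward derivative of this function would be positive, which is impossible. At an interior point $|\n\hat\sigma|=\epsilon e^{Lt}|\n\psi|$, so
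\[0\geq\ho(\hat\sigma+\epsilon e^{Lt}\psi)\geq(L-C')\epsilon e^{Lt}\psi\]
with $C'$ independent of $L$ and $\epsilon$. Taking $L>C'$ excludes this too. Letting $\epsilon\to0$ gives $\sigma\geq0$.

For a minimal map, Lemma \ref{support} gives $\Delta\sigma\leq C(\sigma+|\n\sigma|)$ near $\{\sigma=0\}$ in the sense of support functions. By the strong maximum principle \cite{Calabi}, an interior zero forces $\sigma\equiv0$. Then $n\geq3$, and at a boundary point $\hat\sigma$ has a minimum, whereas (\ref{bdrysigma}) gives $\n_\mu\hat\sigma>0$.
\end{proof}

\begin{prop}\label{sharp}
Let $\Omega\subset\R^n$ be a smooth bounded domain whose boundary is not $2$-convex. There is a compatible area decreasing $f_0:\Omega\to\R^2$ whose flow fails to be area decreasing for all small $t>0$.
\end{prop}
\begin{proof}
Write $J(f)=\lambda_1\lambda_2=|df^1\wedge df^2|$ and let $r$ be the distance to $\partial\Omega$. Take Fermi coordinates $(y,r)$ about a boundary point at which $\partial_{y_1},\partial_{y_2}$ are orthonormal principal directions whose curvatures have negative sum. Then $\partial_r\log|dy_1\wedge dy_2|\leq-c$ on a small box $B\times[0,2r_0)$.

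Let $\eta=\eta_0(y)\eta_1(r)\not\equiv0$ be a cutoff function in this box, with $0\leq\eta_0,\eta_1\leq1$ and $\eta_1=1$ on $[0,r_0]$. Put $F=(y_1,\epsilon\eta\sin(y_2/\epsilon))$. Here $y_1$ is cut off outside the support of $\eta$, in such a way that $F$ is independent of $r$ for $r\leq r_0$. Then
\[J(F)=\eta\,|\cos(y_2/\epsilon)|\,|dy_1\wedge dy_2|+O(\epsilon)\ ,\]
and $\partial_rJ(F)^2\leq-2cJ(F)^2+O(\epsilon)$ for $r\leq r_0$. Fixing $\epsilon$ small and multiplying $F$ by a constant, we obtain $J(F)^2\leq1-c'\min\{r,r_0\}$ on $\Omega$, and $J(F)=1$ at some $q\in\partial\Omega$.

Let $\chi$ be a cutoff function equal to $1$ near $0$ and supported in $[0,1)$. Define
\[f_0=F+\chi(r/\delta)\big(\tfrac12Lr^2F+r^3\gamma(y)\big)\ .\]
This map is compatible. Given $L$, we choose $\gamma$ so that $\partial_r(g^{ij}(Ddf_0)_{ij})=0$ on $\partial\Omega$. This is possible because the expression is $6\gamma$ plus terms determined by $F$ and $L$. With this second compatibility condition the solution is $C^{4+\alpha,2+\alpha/2}$ up to $t=0$.

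The added term changes tangential derivatives by $O(r^2)$ and creates a normal derivative of size $O(r)$, uniformly in $\delta$. It therefore changes $J^2=\det\ip{df^\alpha}{df^\beta}$ by $O(r^2)$, and $f_0$ is area decreasing for small $\delta$. On $\partial\Omega$ at $t=0$ we have $df=dF$ and $\partial_tf=g^{ij}(DdF)_{ij}+LF$. Hence $\partial_t\log J(q,0)$ equals $2L$ plus a constant depending only on $F$, and is positive for large $L$.
\end{proof}

\section{Integral estimates}
In this section and the next, $f$ is any area decreasing solution of (\ref{MCF}) on $[0,T)$, and Assumption \ref{A} is not used. For a vector field $X$ along $M_t$ put $\dv_{M}X=\sum_i\ip{\ov\n_{e_i}X}{e_i}$. The divergence theorem reads
\begin{equation}\label{div}
\int_{\partial M_t}\phi\ip X\mu=\int_{M_t}\ip{\n\phi}X+\phi\dv_MX+\phi\ip HX\ .
\end{equation}
The following inequalities are those of \cite[Section 4]{Lambert}, where the codimension plays no role.

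\begin{lemma}\label{sobolev}
For Lipschitz $\phi\geq0$, with $C=C(\Omega,N)$,
\begin{align}
\int_{\partial M_t}\phi+\Big(\int_{M_t}\phi^{\frac n{n-1}}\Big)^{\frac{n-1}n}&\leq C\int_{M_t}|\n\phi|+(1+|H|)\phi\ ,\label{trace}\\
\int_{M_t}\phi^{2+\frac2n}&\leq C\Big(\int_{M_t}\phi^2\Big)^{\frac1n}\int_{M_t}|\n\phi|^2+(1+|H|^2)\phi^2\ .\label{GN}
\end{align}
\end{lemma}
\begin{proof}
To bound the boundary integral, take $X$ in (\ref{div}) to be a fixed extension of $\mu$ to $\Omega$. Next embed $\Omega\times N$ isometrically in a Euclidean space, where $M_t$ has mean curvature at most $|H|+C$. The Michael--Simon inequality \cite{MS} bounds the second term of (\ref{trace}) by the right hand side when $\phi$ vanishes on $\partial M_t$. In general we apply it to $\phi\min\{1,k\operatorname{dist}(\cdot,\partial M_t)\}$ and let $k\to\infty$. This adds a multiple of $\int_{\partial M_t}\phi$, which we have already bounded. Inequality (\ref{GN}) follows from (\ref{trace}) for $\phi^2$ and H\"older's inequality.
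\end{proof}

Since the normal parametrisation has a fixed domain,
\begin{equation}\label{ddt}
\frac d{dt}\int_{M_t}\phi=\int_{M_t}\frac{d\phi}{dt}-|H|^2\phi\ ,\qquad\text{and so}\qquad|M_t|+\int_0^t\!\!\int_{M_s}|H|^2\,ds=|M_0|\ .
\end{equation}

\section{The gradient estimate by iteration}
We have no pointwise bound on $H$. In the following Moser iteration its role is taken by the term $-|H|^2\phi$ in (\ref{ddt}).

\begin{lemma}\label{moser}
Let $1\leq t_0<T$ and consider the flow for $t\in(t_0-1,t_0]$. Let $u>0$ be smooth, with $\ho u\leq Bu$ and $\n_\mu u\leq Bu$. Let $\zeta$ be Lipschitz, with
\[0\leq\zeta\leq t-t_0+1\ ,\qquad|\n\zeta|\leq B\ ,\qquad\Big|\frac{d\zeta}{dt}\Big|\leq B(1+|H|)\ .\]
Then $u^2\leq C\iint_{\{\zeta>0\}}u^2$ on $\{\zeta>\frac12\}$, where $C=C(\Omega,N,B)$.
\end{lemma}
\begin{proof}
Set $\kappa=1+\frac1n$, $p_k=2\kappa^k$, $l_k=\frac12-2^{-k-2}$ and $I_k=\iint_{\{\zeta>l_k\}}u^{p_k}$. Let $\zeta_k=\min\{1,(\zeta-l_k)_+/(l_{k+1}-l_k)\}$. With $p=p_k$ and $\phi=\zeta_ku^{p/2}$, equation (\ref{ddt}) and integration by parts give
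\begin{align*}
\frac d{dt}\int_{M_t}\phi^2+\int_{M_t}2|\n\phi|^2+|H|^2\phi^2
&\leq pB\int_{M_t}\phi^2+pB\int_{\partial M_t}\phi^2\\
&\qquad+2\int_{M_t}u^p\Big(|\n\zeta_k|^2+\zeta_k\Big|\frac{d\zeta_k}{dt}\Big|\Big)\ .
\end{align*}
By (\ref{trace}) the boundary term is at most $\int_{M_t}|\n\phi|^2+\frac14|H|^2\phi^2+Cp^2\phi^2$. The last integral is at most $\frac14\int_{M_t}|H|^2\phi^2+C4^k\int_{\{\zeta>l_k\}}u^p$. Integrating in time,
\[\sup_t\int_{M_t}\phi^2+\iint|\n\phi|^2+(1+|H|^2)\phi^2\leq C^{k+1}I_k\ .\]
Now (\ref{GN}) gives $I_{k+1}\leq(C^{k+1}I_k)^\kappa$. Since $\sum_k(k+1)\kappa^{-k}$ is finite, $I_k^{2/p_k}\leq CI_0$ for all $k$, and we let $k\to\infty$.
\end{proof}

We first apply this with $u=1$. Fix a finite cover of $\Omega$ by connected relatively open sets $U_a$, each with closure in a simply connected relatively open set $W_a$. On $W_a\times[0,T)$ the solution lifts to a map $f_a$ into the universal cover $\widetilde N$, whose distance function we call $d$.

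\begin{lemma}\label{diam}
There is a constant $D=D(\Omega,N,|M_0|)$ such that $f_a(U_a,t_0)$ has diameter at most $D$ for all $a$ and all $t_0\in[1,T)$.
\end{lemma}
\begin{proof}
Let $\eta_a$ be a cutoff function on $\Omega$ which equals $1$ on $U_a$ and is supported in $W_a$. For $y\in f_a(U_a,t_0)$ put
\[\zeta_y=\min\big\{\eta_a,\ (1-d(f_a,y))_+,\ t-t_0+1\big\}\ ,\]
extended by zero. Points of the lifted graph move with speed $|H|$, so $\zeta_y$ satisfies the hypotheses of Lemma \ref{moser} with $B$ depending only on $\eta_a$. It takes the value $1$. Hence $\{\zeta_y>0\}$ has space-time measure at least $c=c(\Omega,N)$.

If the connected set $f_a(U_a,t_0)$ has diameter greater than $2k$, it contains points $y_0,\ldots,y_k$ with $d(y_0,y_j)=2j$. The sets $\{\zeta_{y_j}>0\}$ are disjoint, so $(k+1)c\leq|M_0|$ by (\ref{ddt}).
\end{proof}

We now use a vertical position vector field as a test field. For Euclidean graphs this idea belongs to the interior gradient estimates of Bombieri, De Giorgi and Miranda \cite{BDM} and Wang \cite{WangGrad}; see also \cite{Wan} for an interior estimate along the flow. Here the field exists only locally. The area decreasing condition makes the cost of patching small where the graph is steep.

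\begin{prop}\label{poincare}
For $t\in[1,T)$ and Lipschitz $\phi$, with $C=C(\Omega,N,|M_0|)$,
\[\int_{M_t}\phi^2\leq C\int_{M_t}|\n\phi|^2+|H|^2\phi^2+\frac{\phi^2}v\ .\]
\end{prop}
\begin{proof}
Choose $y_a\in f_a(U_a,t)$. Let $V_a$ be the gradient of $\frac12d(\cdot,y_a)^2$ on $U_a\times\widetilde N$, regarded as a vector field along the part of $M_t$ over $U_a$. It is tangent to the $N$ factor, and $|V_a|\leq D$ by Lemma \ref{diam}. As $\widetilde N$ has nonpositive curvature, the Hessian of $\frac12d(\cdot,y_a)^2$ is at least $g_N$. Thus
\begin{equation}\label{hess}
\dv_MV_a\geq\sum_i\frac{\lambda_i^2}{1+\lambda_i^2}\geq1-\frac1{1+\lambda_1^2}\ .
\end{equation}
Let $\theta_a$ be a fixed partition of unity on $\Omega$ subordinate to the $U_a$. Then
\[|\ip{\n\theta_a}{V_a}|=\Big|\sum_i\frac{\lambda_i}{1+\lambda_i^2}\,d\theta_a(a_i)\ip{V_a}{b_i}\Big|\leq\frac{CD}{1+\lambda_1}\ ,\]
because $\lambda_i\leq\min\{1,\lambda_1^{-1}\}$ for $i\geq2$. For the same reason $v\leq C(1+\lambda_1)$. The field $V=\sum_a\theta_aV_a$ therefore satisfies
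\[|V|\leq D\ ,\qquad\dv_MV\geq1-\frac Cv\ ,\qquad\ip V\mu=0\ \text{ on }\partial M_t\ .\]
By (\ref{div}), $\int_{M_t}\phi^2\leq\int_{M_t}2D|\phi||\n\phi|+D|H|\phi^2+C\phi^2/v$. Young's inequality completes the proof.
\end{proof}

\begin{theorem}[Gradient Estimate]\label{grad}
For any $\Omega$, an area decreasing solution of (\ref{MCF}) satisfies $|df|\leq C$ on $\Omega\times[0,T)$, where $C$ depends only on $\Omega$, $N$ and $\sup|df_0|$.
\end{theorem}
\begin{proof}
Corollary \ref{short} deals with $t\leq2$. By Lemma \ref{evolQ}, (\ref{ddt}) and (\ref{trace}),
\begin{align*}
\frac d{dt}\int_{M_t}Q^2&\leq\int_{M_t}\big(CQ-2|\n Q|^2-|H|^2Q^2\big)+C\int_{\partial M_t}Q\\
&\leq\int_{M_t}C(1+Q)-|\n Q|^2-\tfrac12|H|^2Q^2\ .
\end{align*}
For $t\geq1$ apply Proposition \ref{poincare} with $\phi=Q$, and note that $Q^2/v=Q^2e^{-Q}\leq1$. With Young's inequality and $|M_t|\leq|M_0|$ this gives
\[\frac d{dt}\int_{M_t}Q^2\leq-c\int_{M_t}Q^2+C\ .\]
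Hence $\int_{M_t}Q^2$ is bounded independently of $t$. Lemma \ref{moser} with $u=1+Q$ and $\zeta=t-t_0+1$ now bounds $Q$ at every time $t_0\geq2$.
\end{proof}

\section{Long time existence and convergence}
For a system, a gradient bound does not by itself give higher estimates. As in \cite{Wang02} we exclude blow-up with the monotonicity formula of Huisken \cite{HuiskenMon}, in its weighted form for entire graphs \cite{EH}.

\begin{lemma}\label{liouville}
Let $u:\R^n\times(-\infty,0]\to\R^m$ be a smooth area decreasing solution of $\partial_tu=g^{ij}D_{ij}u$ with $Du$ and $D^2u$ bounded. Then $D^2u\equiv0$.
\end{lemma}
\begin{proof}
We may assume $u(0,0)=0$. Let $\Phi=(-4\pi t)^{-n/2}e^{|X|^2/4t}$. The higher derivatives of $u$ are bounded by the Schauder estimates, so the monotonicity formula applies to the graphs $M_t$. With Lemma \ref{evolQ} it gives
\[\frac d{dt}\int_{M_t}\Phi=-\int_{M_t}\Big|H-\frac{X^\perp}{2t}\Big|^2\Phi\ ,\qquad\frac d{dt}\int_{M_t}Q\Phi\leq-\frac19\int_{M_t}|A|^2\Phi\ .\]
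Moreover $1\leq\int_{M_t}\Phi\leq\sup v$, since the integral tends to $1$ as $t\to0$. It follows that $\int_{-\infty}^0\int_{M_t}|A|^2\Phi\,dt<\infty$. So there are times $t_j\to-\infty$ with $|t_j|\int_{M_{t_j}}|A|^2\Phi\to0$.

Write $|t_j|^{-1/2}M_{t_j}$ as the graph of $w_j$. These maps are uniformly Lipschitz. The values $w_j(0)$ are bounded, since the Gaussian areas of the graphs are at least $1$. Therefore $D^2w_j\to0$ in $L^2_{\rm loc}$. By the Poincar\'e inequality a subsequence converges to an affine map, locally uniformly and with almost everywhere convergence of the gradients.

A plane has Gaussian area at most $1$. By dominated convergence and monotonicity, $\int_{M_t}\Phi\equiv1$. Thus $H=X^\perp/2t$ and $M_t=\sqrt{-t}\,M_{-1}$. As $|A|$ stays bounded when $t\to0$, it vanishes.
\end{proof}

\begin{prop}\label{higher}
For any $\Omega$, a maximal solution of (\ref{MCF}) which is area decreasing has $T=\infty$, and each of its derivatives is bounded uniformly for $t\geq1$.
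\end{prop}
\begin{proof}
Suppose that $|Ddf|$ is unbounded on $\Omega\times[0,T)$. Choose $(x_j,t_j)$ at which it attains its maximum $L_j$ over $\Omega\times[0,t_j]$, with $L_j\to\infty$. The times $t_j$ are bounded away from $0$. Dilate both $\Omega$ and $N$ by $L_j$, and time by $L_j^2$ about $t_j$. Use normal coordinates on $\widetilde N$, and normal coordinates or boundary Fermi coordinates on $\Omega$.

By Theorem \ref{grad} the rescaled maps $u_j$ have $Du_j$, $D^2u_j$ and $\partial_tu_j$ bounded on compact sets. Hence $Du_j$, and with it the coefficients of the equation, are uniformly H\"older continuous in space and time. The interior and Neumann Schauder estimates, applied to each component and iterated, bound all derivatives locally.

A subsequence converges to an area decreasing solution $u$ of the Euclidean equation for $t\leq0$. It has bounded $Du$ and $D^2u$, and $|D^2u|=1$ at some point. Its domain is either $\R^n$ or a half space on whose boundary the normal derivative vanishes. In the second case we reflect $u$ evenly. The result solves the same equation and has H\"older continuous second derivatives, so it is smooth. In both cases we contradict Lemma \ref{liouville}.

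So $Ddf$ is bounded. The same Schauder estimates, without rescaling, bound all higher derivatives away from $t=0$, independently of $T$. Therefore $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{preserve} and \ref{higher} give long time existence and the uniform bounds. By (\ref{ddt}), $\int_{M_t}|H|^2$ is integrable in time. It has bounded derivative, so it tends to zero. The statement about subsequences follows from the Arzel\`a--Ascoli theorem.

(i) Lift the solution to $\widetilde f:\Omega\times[0,\infty)\to\widetilde N$. For $y\in\widetilde N$ the function $w=\frac12d(\widetilde f,y)^2$ satisfies $\n_\mu w=0$ and, as in (\ref{hess}),
\[\ho w\leq-\sum_i\frac{\lambda_i^2}{1+\lambda_i^2}\ .\]
Hence $\sup w$ is nonincreasing for every $y$, and $\widetilde f$ converges along a subsequence. On the minimal limit, integrating the same inequality shows that all $\lambda_i$ vanish. The limit is therefore a constant $y$. With this $y$, monotonicity gives $\sup w\to0$, and the uniform bounds make the convergence smooth.

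(ii) This is Simon's argument \cite{Simon}. We use the following form of the \L ojasiewicz--Simon inequality \cite[Theorem 2]{FM}. Let $\mathcal X\subset\mathcal Y\subset\mathcal X^*$ be continuously embedded Banach spaces, with $\mathcal X\subset\mathcal X^*$ given by an inner product. Let $E$ be a $C^2$ function near $0\in\mathcal X$ whose gradient $\mathcal M$ is an analytic map into $\mathcal Y$. Suppose that $\mathcal M(0)=0$ and that $\mathcal M'(0)$ is Fredholm of index zero. Then $|E(V)-E(0)|^\theta\leq C\|\mathcal M(V)\|_{\mathcal Y}$ near $0$, for some $\theta\in[\frac12,1)$.

Let $f_\infty$ be a subsequential limit and fix $p>n$. Take
\[\mathcal X=\{V\in W^{2,p}(f_\infty^*TN):D_\mu V=0\}\ ,\qquad\mathcal Y=L^p(f_\infty^*TN)\ ,\]
with the $L^2$ pairing, and let $E(V)$ be the area of the graph of $\exp_{f_\infty}V$. Since $df_\infty(\mu)=0$, the condition $D_\mu V=0$ is equivalent to the Neumann condition for this map. So the first variation has no boundary term, and $|\mathcal M(V)|\leq C|H|$ pointwise. The expression $\mathcal M(V)$ is affine in $D^2V$, with coefficients analytic in $(V,DV)$ uniformly on $\Omega$. Thus $\mathcal M$ is analytic. Its linearisation is an invertible endomorphism composed with $g^{ij}D_{ij}$, plus lower order terms, and so has index zero under the Neumann condition.

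By interpolation with the uniform bounds, $\|H\|_{L^p}\leq C_\delta\|H\|_{L^2}^{1-\delta}$ along the flow for every $\delta\in(0,1)$. Put $e(t)=|M_t|-E(0)$, which decreases to zero. We may assume $e>0$, as otherwise the flow becomes stationary. While $f$ is close to $f_\infty$ we obtain $e^{\theta'}\leq C\|H\|_{L^2}$ for some $\theta'<1$. Hence
\[-\frac d{dt}e^{1-\theta'}\geq c\|H\|_{L^2}\geq c'\|\partial_tf\|_{L^2}\ .\]
Closeness in $L^2$ implies closeness in every $C^k$, again by interpolation. Starting at a late time at which $f$ is very close to $f_\infty$, the flow therefore stays close and has finite length in $L^2$. So it converges, and its limit is $f_\infty$.
\end{proof}

\section{Minimal maps in a homotopy class}
We first find initial data. We need the theorem of Sha \cite{Sha} that a compact connected manifold of nonnegative sectional curvature, with nonempty strictly $2$-convex boundary, has the homotopy type of a complex of dimension at most one. Every compact connected surface with nonempty boundary has this property too.

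\begin{lemma}\label{rankone}
Under the hypotheses of Theorem \ref{exist}, every homotopy class contains a compatible map whose differential has rank at most one.
\end{lemma}
\begin{proof}
Let $\pi$ be a homotopy equivalence from $\Omega$ to a finite wedge of circles. Any class contains a map $\gamma\circ\pi$, where $\gamma$ is given by smooth loops $\gamma_j:[0,1]\to N$ that are constant outside $[\frac13,\frac23]$. Extend these loops to $\R$ as constants. On the preimage of the $j$th open edge, $\pi$ is a continuous function with values in $(0,1)$. Replace it there by a smooth function which differs from it by less than $\frac1{12}$. Composing with the $\gamma_j$ gives a smooth map of rank at most one in the same class. Finally, precompose with a smooth map $\Omega\to\Omega$, homotopic to the identity, which collapses a thin collar onto $\partial\Omega$ along the normal geodesics.
\end{proof}

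For minimality we use convexity along geodesic homotopies. Lee, Ooi and Tsui \cite{LOT} use such convexity to prove uniqueness for the Dirichlet problem, and Tsai and Wang \cite{TsaiWang} give related calibrations for Euclidean graphs.

\begin{prop}\label{minimise}
Let $\min\{n,m\}\leq2$ and let $f$ be an area decreasing Neumann minimal map. The graph of any $C^1$ map $f'$ homotopic to $f$ has area at least that of the graph of $f$. If equality holds, and $\lambda_1\lambda_2<1$ for $f$ in the interior, then $f'=\exp_fV$ with $DV=0$. Moreover $\ip{R^N(Y,V)V}Y=0$ for all $Y$ in the image of $df$.
\end{prop}
\begin{proof}
For $x,y\geq0$ define
\[G(x,y)=\begin{cases}\sqrt{(1+x^2)(1+y^2)}&xy\leq1\\x+y&xy\geq1\ .\end{cases}\]
Since $(1+x^2)(1+y^2)=(x+y)^2+(1-xy)^2$, this function is $C^1$. On $\{xy<1\}$ its Hessian has positive diagonal and determinant $(1-x^2y^2)/G^2$, so $G$ is convex. Its partial derivatives satisfy $G_1\geq G_2\geq0$ when $x\geq y$.

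For a linear map $Z=\sum_i\lambda_ib_i\otimes a_i$ write $G(Z)=G(\lambda_1,\lambda_2)$ and $\Xi(Z)=\sum_{i\leq2}G_i\,b_i\otimes a_i$. Then $G\leq v$. At area decreasing $Z$ we have $G=v$, and $\Xi(Z)$ is the gradient of $v$. Convexity and von Neumann's trace inequality give
\begin{equation}\label{subgrad}
G(Z')\geq G(Z)+\ip{\Xi(Z)}{Z'-Z}\qquad\text{for all }Z,Z'\ .
\end{equation}

Lifting a homotopy to $\widetilde N$, we may write $f'=\exp_fV$ for a $C^1$ section $V$. Fix a point of $\Omega$, and let $Z(s)$ be the differential of $\exp_f(sV)$ in a frame parallel along the geodesic. The Jacobi equation reads $\ddot Z=KZ$, where $K(s)$ is symmetric and nonnegative, and $K(0)=-R^N(\cdot,V)V$. By (\ref{subgrad}), the lower limit of the second symmetric difference quotient of $G(Z(s))$ is at least
\[\ip{\Xi(Z)}{KZ}=\sum_iG_i\lambda_i\ip{Kb_i}{b_i}\geq0\ .\]
So $G(Z(s))$ is convex in $s$. Using (\ref{subgrad}) at $s=0$,
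\[v(df')\geq G(df')\geq v(df)+\ip{\Xi(df)}{DV}\ .\]
The integral of the last term over $\Omega$ is the first variation of area in the direction $(0,V)$. It vanishes by (\ref{div}), which proves the inequality.

If equality holds, then $G(Z(s))$ is affine in $s$ at every point. Where $\lambda_1\lambda_2<1$ it equals $v(Z(s))$ for small $s$. Put $p_{i\alpha}=\ip{D_{a_i}V}{b_\alpha}/\sqrt{(1+\lambda_i^2)(1+\lambda_\alpha^2)}$. Differentiating twice at $s=0$ gives
\[0=v\big(|p|^2+2\lambda_1\lambda_2(p_{11}p_{22}-p_{12}p_{21})\big)+\sum_iG_i\lambda_i\ip{Kb_i}{b_i}\ .\]
The first term is at least $v(1-\lambda_1\lambda_2)|p|^2$, and $G_i>0$ whenever $\lambda_i>0$. Both conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The map given by Lemma \ref{rankone} is area decreasing. Theorem \ref{main} therefore provides a smooth area decreasing Neumann minimal map $f$ in its class.

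If $\min\{n,m\}\leq2$, then $f$ minimises area by Proposition \ref{minimise}. By Proposition \ref{preserve} the equality case applies, so any other minimiser is $\exp_fV$ with $V\neq0$ parallel. On a flat torus this is a translate of $f$. If $N$ has negative curvature, then $df$ takes values in the line spanned by $V$. The lift of $f$ to universal covers then maps into a single geodesic tangent to $V$. The group $f_*\pi_1(\Omega)$ acts freely and properly discontinuously on this geodesic, and so is trivial or cyclic.
\end{proof}

\end{document}
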